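\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{\bf Differentiability of the inverse $p$-Laplacian and curves of positive solutions for non-local problems with strong singular term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

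\begin{abstract}
We prove that the inverse $p$-Laplacian of any smooth bounded domain in $\R^N$ is Fr\'echet differentiable at every positive continuous source, also in the presence of an arbitrarily strong singular term. For $p\geq2$ it is of class $C^1$ in $C(\Ob)$; the case $p>2$ uses the recent $C^{p'}$-estimate of Lee and Oh. For $1+1/N<p\leq3/2$, the derivative can be discontinuous and the Implicit Function Theorem can fail. As applications to non-autonomous and non-local problems, we obtain $C^1$-curves of solutions for $p\ge2$. For every $1<p<\infty$, we show that the global continuum has locally finite length for almost every coefficient, and we prove a Crandall--Rabinowitz theorem at the first eigenvalue without any symmetry.
\end{abstract}

\noindent{\it\footnotesize 2020 Mathematics Subject Classifications:} {\scriptsize 35J92, 35J75, 35B32, 35J70, 47J07}\\
{\it\footnotesize Key words}: {\scriptsize Inverse $p$-Laplacian, Linearization, Strongly singular nonlinearities, Non-local problems, Bifurcation along curves.}

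\section{Introduction}

This paper is about the shape of the set of solutions of the problem
$$
(P)\quad\left\{
\begin{array}{l}
-A\Big(x,\displaystyle\int_\Omega u^\gamma dx\Big)\Delta_pu=\lambda f(x,u)\ \mbox{ in }\Omega,\\
u>0\ \mbox{ in }\Omega,\quad u=0\ \mbox{ on }\partial\Omega,
\end{array}\right.
$$
where $\Omega\subset\R^N$, $N\ge2$, is a smooth bounded domain, $1<p<\infty$, $\gamma>0$, $\lambda>0$, and $f$ is allowed to blow up at any rate at $u=0$.

Problems of this kind describe the steady states of a population whose mobility depends on its total size \cite{CL}. Unbounded continua of solutions were found by Crandall, Rabinowitz and Tartar \cite{CRT} for local semilinear singular problems, and by Figueiredo-Sousa, Morales-Rodrigo and Su\'arez \cite{FMS} for non-local sublinear ones. Santos, Santos and Mishra \cite{SSM} obtained such a continuum for $(P)$ with a strongly singular $f$. Their diagrams show curves, but topological methods yield only a connected set, which might contain no arc at all.

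When $p=2$, one passes from connected sets to curves by the Implicit Function Theorem and the Crandall--Rabinowitz Theorem \cite{CR}; see \cite{HMV,BGP} for singular problems. When $p\ne2$, this requires differentiating the operator $S=(-\Delta_p)^{-1}$. The obstacle is that the linearized equation degenerates on the critical set of the solution, which is never empty. Differentiability of $S$ has been established in intervals and for radial functions, where $S$ is given by a formula; see Garc\'ia-Meli\'an and Sabina de Lis \cite{GS}, Binding and Rynne \cite{BR} and Genoud \cite{G}. Related results assume that the operator is regularized or that the gradient does not vanish \cite{HHM}. In general domains, bifurcation theory for the $p$-Laplacian has relied on the topological degree, see \cite{DM,GiT} and the survey \cite{G2}. Our aim is to supply the missing differential calculus and to find its limits.

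Our approach borrows from several works. Weighted spaces for the linearized operator were used by Tak\'a\v c \cite{T} and by Damascelli and Sciunzi \cite{DS}, who proved integrability of negative powers of the gradient and a weighted Sobolev inequality for positive Lipschitz sources; see \cite{Le} for recent progress. Limits of normalized differences of solutions were studied near the first eigenfunction by Girg and Tak\'a\v c \cite{GiT} and by Brasco and Lindgren \cite{BL}. To obtain a continuous derivative one must identify such a limit when \emph{both} solutions move. For $p>2$ we do this by showing that $|\nabla u|^{p-2}$ is locally a Muckenhoupt weight. For $p\le3/2$, by contrast, a small change of the source can create a ridge along which all variations of the solution must be constant, and this constraint can survive in the limit.

We first say what a solution is, for the nonlinear and for the linearized problem.

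\begin{definition}
We denote by $\cP$ the set of $u\in C(\Ob)\cap W^{1,p}_{\loc}(\Omega)$ such that $u=0$ on $\partial\Omega$ and both $u$ and the distribution $g_u:=-\Delta_pu$ are positive continuous functions in $\Omega$. Solutions are always sought in $\cP$, and $\cS\subset(0,\infty)\times C(\Ob)$ is the set of solutions $(\lambda,u)$ of $(P)$.
\end{definition}

Each $u\in\cP$ belongs to $C^1(\Omega)$, and $Z_u=\{\nabla u=0\}$ has measure zero (see Section 2). Put
$$
M(z)=|z|^{p-2}\Big(I+(p-2)\frac{z\otimes z}{|z|^2}\Big),\qquad M_u=M(\nabla u),\qquad \rho_u=|\nabla u|^{p-2}.
$$

\begin{definition}
For $u\in\cP$, let $W_u$ be the space of $w\in W^{1,1}_{\loc}(\Omega)$ with $w/u\in L^\infty(\Omega)$ and $\rho_u|\nabla w|^2\in L^1_{\loc}(\Omega)$. For $w\in W_u$ and $k\in L^\infty_{\loc}(\Omega)$, we write $L_uw=k$ if
$$
\int_\Omega M_u\nabla w\cdot\nabla\varphi=\int_\Omega k\varphi\quad\mbox{for every }\varphi\in W_u\mbox{ with compact support.}
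$$
\end{definition}

We always assume that $A>0$ and $A_t$ are continuous on $\Ob\times[0,\infty)$, and that $f>0$ and $f_t$ are continuous on $\Ob\times(0,\infty)$. Our first hypothesis is:
\begin{itemize}
\item[$(f_1)$] there is $\beta\in[0,p-1)$ such that $tf_t(x,t)\le\beta f(x,t)$ for all $x\in\Ob$ and $t>0$.
\end{itemize}
It holds for $f\equiv1$, for $e^{1/t}$, and for finite sums of terms $c(x)t^\delta$ with $c>0$ and $-\infty<\delta<p-1$. Under $(f_1)$, for each $\xi\in C(\Ob)$ the equation
\begin{equation}\label{aux}
-\Delta_pu=e^{\xi(x)}f(x,u)
\end{equation}
has a unique solution $u=T(\xi)\in\cP$, by Lemma \ref{LT}. If $f\equiv1$, then $T(\log g)=S(g)$.

\begin{theorem}\label{T1}
Assume $(f_1)$. For all $\xi,\zeta\in C(\Ob)$ and $u=T(\xi)$, the problem
\begin{equation}\label{lin}
L_uw=e^\xi\big(f_t(x,u)w+f(x,u)\zeta\big),\qquad w\in W_u,
\end{equation}
has exactly one solution $w=:T'(\xi)\zeta$. Moreover:
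\begin{itemize}
\item[a)] if $p\ge2$, then $T:C(\Ob)\to C(\Ob)$ is of class $C^1$, and its derivative is the compact operator $T'(\xi)$;
\item[b)] if $1<p<2$, then $T:C(\Ob)\to L^q(\Omega)$ is everywhere Fr\'echet differentiable, with derivative $T'(\xi)$, for each $1\le q<\infty$.
\end{itemize}
In particular, the same holds for $S$ on $\{g\in C(\Ob):\min g>0\}$, and $w=S'(g)k$ solves $L_{S(g)}w=k$.
\end{theorem}

In the radial setting $p<2$ is the easy case, and $S$ is of class $C^1$ \cite{G}. This is false in general.

\begin{theorem}\label{T2}
Let $N\geq3$ and $1+1/N<p\le3/2$. There exist a smooth bounded domain $\Omega\subset\R^N$, positive functions $g_n\to g_0>0$ in $C(\Ob)$, and $k,l\in C(\Ob)$ such that:
\begin{itemize}
\item[a)] $\int_\Omega l\,S'(g_n)k$ does not converge to $\int_\Omega l\,S'(g_0)k$;
\item[b)] for suitable $h_n\to h_0$ in $C(\Ob)$, the equation $-\Delta_pu=h_n+k\int_\Omega lu$ has, for large $n$, three distinct solutions that converge uniformly to $u_0=S(g_0)$. Yet $u_0$ is a non-degenerate solution of the limit equation: $L_{u_0}w=k\int_\Omega lw$ implies $w=0$.
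\end{itemize}
\end{theorem}

We return to $(P)$. No condition at infinity is needed now, and we replace $(f_1)$ by:
\begin{itemize}
\item[$(f_2)$] there are $\beta\in[0,p-1)$ and $t_0>0$ such that $tf_t(x,t)\le\beta f(x,t)$ for $x\in\Ob$ and $0<t\le t_0$.
\end{itemize}
The linearization of $(P)$ at $(\lambda,u)\in\cS$, in the unknown $(\nu,w)\in\R\times W_u$, is
\begin{equation}\label{LP}
L_uw=g_u\Big[\nu+\frac{f_t}{f}(x,u)\,w-\gamma\,\frac{A_t}{A}\Big(x,\int_\Omega u^\gamma\Big)\int_\Omega u^{\gamma-1}w\Big].
\end{equation}

\begin{theorem}\label{T3}
Let $p\ge2$.
\begin{itemize}
\item[a)] Assume $(f_2)$, and that the solutions of \eqref{LP} form a space of dimension at most one. Then this space is spanned by some $(\nu,w)\neq0$, and near $(\lambda,u)$ the set $\cS$ is a single $C^1$-arc with tangent $(\lambda\nu,w)$. In particular, if \eqref{LP} has no non-trivial solution with $\nu=0$, then $\cS$ is locally a $C^1$-graph over $\lambda$.
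\item[b)] Assume $(f_1)$. Then, for every $A$, the whole of $\cS$ is one $C^1$-curve, parametrized by $\int_\Omega u^\gamma\in(0,\infty)$.
\end{itemize}
\end{theorem}

The Sard--Smale Theorem needs two derivatives to produce curves for generic data, so it is not available here. We still obtain a generic result, even in the range of Theorem \ref{T2}. Following \cite{HSY}, a subset of $C(\Ob)$ is \emph{shy} if it lies in a Borel set all of whose translates are null for one compactly supported probability measure. Countable unions of shy sets are shy, and shy sets have empty interior. ``Almost every'' means outside a shy set.

\begin{theorem}\label{T4}
Let $1<p<\infty$ and assume $(f_2)$. Let $\cS_a$ be the solution set of $(P)$ with $f$ replaced by $e^{a(x)}f$. For almost every $a\in C(\Ob)$:
\begin{itemize}
\item[a)] $\cS_a\cap\{1/j\le\lambda\le j,\ \|u\|_\infty\le j\}$ has finite $\mathcal H^1$-measure for each $j$. For a.e.\ $\lambda>0$, each bounded subset of $C(\Ob)$ contains finitely many solutions;
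\item[b)] every component of $\cS_a\cup\{(0,0)\}$ is arcwise connected. The component of $(0,0)$ contains a simple arc from $(0,0)$ to infinity, locally rectifiable away from $(0,0)$.
\end{itemize}
\end{theorem}

The same ideas apply in the limit case $\beta=p-1$, where solutions bifurcate from an eigenvalue. For a positive $m\in C(\Ob)$, let $\lambda_1(m)$ and $\phi_m>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\Delta_p\phi=\lambda m\phi^{p-1}$, with $\int_\Omega\phi_m=1$. Consider:
\begin{itemize}
\item[$(f_3)$] $f(x,t)=t^{p-1}b(x,t)$, where $0<b\in C(\Ob\times[0,\infty))$ and $tb_t(x,t)\to0$ uniformly as $t\to0^+$.
\end{itemize}

\begin{theorem}\label{T5}
Let $1<p<\infty$, assume $(f_3)$ and put $m_0=b(\cdot,0)/A(\cdot,0)$. There is a continuous curve $[0,s_0]\ni s\mapsto(\lambda(s),v(s))\in\R\times C^1(\Ob)$, starting at $(\lambda_1(m_0),\phi_{m_0})$, such that $(\lambda(s),sv(s))\in\cS$ for $s>0$. Every $(\lambda,u)\in\cS$ with $\|u\|_\infty$ small enough is of this form, with $s=\int_\Omega u$.
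\end{theorem}

For $p>2$, Theorems \ref{T1} and \ref{T3} use the $C^{p'}$-estimate quoted below as Theorem \ref{TA}. In the plane it is due to Ara\'ujo, Teixeira and Urbano \cite{ATU}. In all dimensions it is proved, with computer assistance, in a recent preprint of Lee and Oh \cite{LO}; other proofs for parts of the range are in \cite{LL,MWZ,BDN}. Theorems \ref{T1}-b), \ref{T2}, \ref{T4} and \ref{T5} do not depend on it. We do not decide whether $S'$ is continuous when $3/2<p<2$ or $p\le1+1/N$.

To the best of our knowledge, the new points are:
\begin{itemize}
\item[$i)$] Theorem \ref{T1}, which gives the $C^1$-regularity of the inverse $p$-Laplacian with no symmetry and no hypothesis on the critical set;
\item[$ii)$] Theorem \ref{T2}, which shows that this regularity cannot hold for all $p$;
\item[$iii)$] Theorems \ref{T3} and \ref{T4}, which give curves where \cite{SSM} gives connected sets;
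\item[$iv)$] Theorem \ref{T5}, which removes radial symmetry from the local bifurcation theorems of \cite{GS,G} at the first eigenvalue.
\end{itemize}

Section 2 contains the proof of Theorem \ref{T1}, and Section 3 the example of Theorem \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Section 4, and Theorem \ref{T5} in Section 5. Our notation is as follows.
\begin{itemize}
\item $C$ and $c$ are positive constants, and $a\approx b$ means $cb\le a\le Cb$. Integrals without a domain are over $\Omega$.
\item $\phi_0=S(1)$, and $\phi_1$ is the first eigenfunction for $m\equiv1$.
\item $\cE_u(w)=\int M_u\nabla w\cdot\nabla w$.
\item $\psi:\R\to[0,1]$ is smooth, with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$.
\end{itemize}

\section{Proof of Theorem \ref{T1}}

Besides the interior $C^{1,\alpha}$-estimates \cite{DB,To}, we use three known results.

\begin{thmlet}[{\cite[Theorem 1.1]{LO}}]\label{TA}
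If $p>2$, $u\in W^{1,p}(B_1)$ and $-\Delta_pu=g\in L^\infty(B_1)$, then
$$\|u\|_{C^{1,1/(p-1)}(\overline B_{1/2})}\le C(N,p)\big(\|u\|_{L^p(B_1)}+\|g\|_{L^\infty(B_1)}^{1/(p-1)}\big).$$
\end{thmlet}

\begin{thmlet}[\cite{Lou,CM}]\label{TB}
If $u\in W^{1,p}_{\loc}$ and $\Delta_pu\in L^\infty_{\loc}$, then $\sigma=|\nabla u|^{p-2}\nabla u\in W^{1,2}_{\loc}$.
\end{thmlet}

\begin{thmlet}[{\cite[Section 2.3]{FKS}}]\label{TC}
Let $\rho$ be a Muckenhoupt $A_2$-weight and $M$ a measurable symmetric matrix with eigenvalues in $[\rho/K,K\rho]$. Every bounded solution $z\in H^1(B_R,\rho)$ of $\dv(M\nabla z)=0$ satisfies $\osc_{B_{R/4}}z\le\vartheta\osc_{B_R}z$, where $\vartheta<1$ depends only on $N$, $K$ and the $A_2$-constant of $\rho$.
\end{thmlet}

For $u\in\cP$, Theorem \ref{TB} gives $|D\sigma|\ge g_u/\sqrt N>0$ a.e. Since $D\sigma=0$ a.e.\ on $\{\sigma=0\}$, we have $|Z_u|=0$.

We begin with a variant of the comparison principles of \cite{DiS} and \cite[Section 3]{SSM}.

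\begin{lemma}\label{LC}
Assume $(f_1)$. Let $u,v\in C(\Ob)\cap C^1(\Omega)$ be a subsolution and a supersolution of \eqref{aux}, both positive in $\Omega$, with $u=0$ on $\partial\Omega$. Then $u\le v$.
\end{lemma}
\begin{proof}
Let $\theta=1-\beta/(p-1)$ and $v_\epsilon=(v^\theta+\epsilon)^{1/\theta}$. Then $|\nabla v_\epsilon|^{p-2}\nabla v_\epsilon=(v_\epsilon/v)^\beta|\nabla v|^{p-2}\nabla v$, and $v_\epsilon/v$ is a decreasing function of $v$. Since $f(x,t)/t^\beta$ is non-increasing,
$$-\Delta_pv_\epsilon\ge(v_\epsilon/v)^\beta e^\xi f(x,v)\ge e^\xi f(x,v_\epsilon).$$
The function $h=(u^p-v_\epsilon^p)^+$ has compact support. Testing with $h/u^{p-1}$ and $h/v_\epsilon^{p-1}$ and using Picone's inequality, we get
$$0\le\int e^\xi\Big(\frac{f(x,u)}{u^{p-1}}-\frac{f(x,v_\epsilon)}{v_\epsilon^{p-1}}\Big)h.$$
As $f(x,t)/t^{p-1}$ is strictly decreasing, $h=0$. Now let $\epsilon\to0$.
\end{proof}

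\begin{lemma}\label{LT}
Assume $(f_1)$. Then $T$ is well defined, order preserving and compact, and
\begin{equation}\label{log}
\|\log T(\xi)-\log T(\xi')\|_\infty\le\frac{\|\xi-\xi'\|_\infty}{p-1-\beta}.
\end{equation}
Also, $\|T(\xi)\|_\infty\to0$ as $\max\xi\to-\infty$, and $\int T(\xi)^\gamma\to\infty$ as $\min\xi\to\infty$.
\end{lemma}
\begin{proof}
Existence follows the scheme of \cite{CRT,SSM}. The constant $1/n$ is a subsolution of \eqref{aux}, and $K(1+\phi_0)$ is a supersolution for large $K$. Between them lies a solution $u_n$ with boundary value $1/n$. For small $s>0$ the function $s\phi_1$ is a subsolution, so $u_n\ge s\phi_1$ by Lemma \ref{LC}. For $\epsilon>1/n$, the classical comparison principle on $\{u_n>\epsilon\}$ gives $u_n\le\epsilon+C_\epsilon\phi_0$. Thus a subsequence converges in $C^1_{\loc}(\Omega)$ to a solution in $\cP$.

Uniqueness and monotonicity follow from Lemma \ref{LC}. So does \eqref{log}, because $sT(\xi')$ is a supersolution of \eqref{aux} when $(p-1-\beta)\log s=\|\xi-\xi'\|_\infty$. If $|\xi|\le K$, then $T(-K)\le T(\xi)\le T(K)$, and interior estimates give compactness. Finally, for any fixed $s>0$, the function $s(1+\phi_0)$ is a supersolution if $\max\xi$ is very negative, and $s\phi_1$ is a subsolution if $\min\xi$ is large.
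\end{proof}

We say that $u_n\to u$ \emph{in} $\cP$ if these functions belong to $\cP$, $u_n\to u$ uniformly, and $g_{u_n}\to g_u$ locally uniformly. Then $u_n\to u$ in $C^1_{\loc}(\Omega)$, and for each $\delta>0$ the sets $\{u_n\ge\delta\}$ stay in a fixed compact subset of $\Omega$.

The next estimate is of the type found in \cite{DS}. We need it for sources that are only continuous, and in a form that scales correctly.

\begin{lemma}\label{LW}
Let $u_n\to u$ in $\cP$, $D\subset\subset\Omega$ and $0<r<1$. There is $C$, independent of $n$, such that $\sigma=|\nabla u_n|^{p-2}\nabla u_n$ satisfies
\begin{equation}\label{key}
\int|\sigma|^{-r}(1+|D\sigma|^2)\eta^2\le C\int|\sigma|^{2-r}(\eta^2+|\nabla\eta|^2)
\end{equation}
for every Lipschitz function $\eta$ with compact support in $D$.
\end{lemma}
\begin{proof}
Write $g=g_{u_n}$, $\omega=(\delta^2+|\sigma|^2)^{-r/2}$ and $Y=\omega\sigma\in W^{1,2}_{\loc}$. Outside $Z_{u_n}$ we have $u_n\in W^{2,2}_{\loc}$. With $H=D^2u_n$, there
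$$D\sigma=M_{u_n}H,\qquad DY=BH,\qquad B=\omega\Big(I-\frac{r\,\sigma\otimes\sigma}{\delta^2+|\sigma|^2}\Big)M_{u_n}.$$
The matrices $M_{u_n}$ and $B$ are diagonal in a common orthonormal basis, with eigenvalues $m_i\approx\rho_{u_n}$ and $b_i\approx\omega\rho_{u_n}$. Since $H$ is symmetric,
$$\tr(D\sigma\,DY)=\sum_{i,j}m_ib_jH_{ij}^2\ge c\,\omega|D\sigma|^2\quad\mbox{a.e.}$$
Two integrations by parts give the classical identity
$$\int\eta^2\tr(D\sigma\,DY)=\int\dv\sigma\,\dv(\eta^2Y)-\int\nabla(\eta^2)\cdot(D\sigma\,Y),$$
which extends to $W^{1,2}_{\loc}$-fields by approximation.

Given $\epsilon\in(0,1)$, equicontinuity provides a smooth $\tilde g$ with $|g-\tilde g|\le\epsilon$ and $|\nabla\tilde g|\le C_\epsilon$ in $D$, where $C_\epsilon$ is independent of $n$. The first integral on the right equals
$$\int\eta^2Y\cdot\nabla\tilde g-\int(g-\tilde g)\big(\eta^2\dv Y+2\eta Y\cdot\nabla\eta\big).$$
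Since $1\le C|D\sigma|$ a.e.\ in $D$, we obtain
$$\int\omega|D\sigma|^2\eta^2\le C\epsilon\int\omega|D\sigma|^2\eta^2+C_\epsilon\int\omega|D\sigma|\,|\sigma|\,|\eta|\,(|\eta|+|\nabla\eta|).$$
Fix $\epsilon$ small, apply Young's inequality and let $\delta\to0$. Using $1\le C|D\sigma|$ once more, we get \eqref{key}.
\end{proof}

Given two sequences $u_n\to u$ and $v_n\to u$ in $\cP$, we set
$$M_n=\int_0^1M\big(s\nabla u_n+(1-s)\nabla v_n\big)ds,\qquad\rho_n=(|\nabla u_n|+|\nabla v_n|)^{p-2}.$$
The eigenvalues of $M_n$ are comparable to $\rho_n$, with constants depending only on $p$, and
\begin{equation}\label{diff}
M_n\nabla(u_n-v_n)=|\nabla u_n|^{p-2}\nabla u_n-|\nabla v_n|^{p-2}\nabla v_n.
\end{equation}

\begin{lemma}\label{LS}
Let $D\subset\subset\Omega$. There are $q_0>2$ and $C$, independent of $n$, such that:
\begin{itemize}
\item[i)] $\|\eta\|_{q_0}^2\le C\int\rho_n|\nabla\eta|^2$ for every Lipschitz $\eta$ with compact support in $D$;
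\item[ii)] if $p\ge2$, then $\big(\sup_{B_R}\rho_n\big)\int_{B_R}\rho_n^{-1}\le C|B_R|$ whenever $B_{2R}\subset D$.
\end{itemize}
\end{lemma}
\begin{proof}
For $p\le2$ we have $\rho_n\ge c$ in $D$, with $\rho_n=1$ if $p=2$, and the claims are clear. Let $p>2$. As $\rho_n\approx\rho_{u_n}+\rho_{v_n}$, it is enough to prove both items for $\rho=\rho_{u_n}=|\sigma|^{r}$, where $r=(p-2)/(p-1)\in(0,1)$.

$i)$ Let $E=\int\rho|\nabla\eta|^2$. From $\int g_{u_n}\eta^2=2\int\eta\,\sigma\cdot\nabla\eta$ and the boundedness of $\sigma$, we get $\int\eta^2\le CE$. Hence \eqref{key} gives
$$\int|\sigma|^{-r}\eta^2+\int|D(\eta\sigma)|^2\le CE.$$
By Sobolev's inequality, $\|\eta\sigma\|_s^2\le CE$ for $s=2N/(N-1)$. Put $\theta=s/(s+r)$ and $q_0=2\theta+s(1-\theta)>2$. Then
$$|\eta|^{q_0}=(|\sigma|^{-r}\eta^2)^\theta(|\eta\sigma|^s)^{1-\theta},$$
and H\"older's inequality yields $\int|\eta|^{q_0}\le CE^{q_0/2}$.

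$ii)$ By Theorem \ref{TA}, the oscillation of $\nabla u_n$ on $B_{2R}$ is at most $C_0R^{1/(p-1)}$. If $\sup_{B_{2R}}|\nabla u_n|\ge2C_0R^{1/(p-1)}$, then $\rho$ is comparable to a constant on $B_{2R}$. Otherwise $|\sigma|\le CR$ on $B_{2R}$. In that case $\sup_{B_R}\rho\le CR^r$, and \eqref{key} with a standard cut-off gives $\int_{B_R}\rho^{-1}\le CR^{N-r}$.
\end{proof}

Item $ii)$ is the only place where Theorem \ref{TA} is invoked. It implies that, on a small cube around any point of $\Omega$, the weights $\rho_n$ and $\rho_u$ satisfy the $A_2$-condition uniformly. They extend from the cube to $A_2$-weights on $\R^N$ by even reflections.

Item $i)$ will be used through Stampacchia's argument. Suppose that, for all $j\ge j_0$, the functions $z_j=(z-j)^+$ satisfy the inequality in $i)$ and $\int\rho_n|\nabla z_j|^2\le C\int z_j$. Then $(j'-j)^{q_0}|\{z>j'\}|\le C|\{z>j\}|^{q_0-1}$ for $j'>j\ge j_0$, and iteration gives
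\begin{equation}\label{stam}
z\le j_0+C|\{z>j_0\}|^{1-2/q_0}.
\end{equation}

We turn to the linear problem. If $u\in\cP\cap C^1(\Ob)$ and $w\in W_u$, then
\begin{equation}\label{cut}
\int\rho_uw^2|\nabla\psi(u/\delta)|^2\le C\int_{\{u<2\delta\}}|\nabla u|^p\longrightarrow0\quad\mbox{as }\delta\to0.
\end{equation}
For strong singularities the last integral may be infinite. We then work with the inequality
\begin{equation}\label{sub}
\int M_u\nabla w\cdot\nabla\varphi\le\int k\varphi\quad\mbox{for }\varphi=(w-\epsilon u^\theta)^+,\ \mbox{ for all }\epsilon>0,\ 0<\theta<1.
\end{equation}
These $\varphi$ belong to $W_u$ and have compact support, so \eqref{sub} holds whenever $L_uw=k$.

\begin{lemma}\label{LU}
Let $u\in\cP$ and $w\in W_u$.
\begin{itemize}
\item[i)] If $w$ has compact support, or if $u\in C^1(\Ob)$, then
$$\int u^2M_u\nabla\frac wu\cdot\nabla\frac wu+(p-1)\int\frac{g_u}{u}w^2\le\cE_u(w).$$
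\item[ii)] If \eqref{sub} holds with $k=Vw$, where $V\in C(\Omega)$ and $V\le\beta g_u/u$ for some $\beta<p-1$, then $w\le0$.
\end{itemize}
\end{lemma}
\begin{proof}
$i)$ For compact support, test $-\Delta_pu=g_u$ with $w^2/u$ and use $M_u\nabla u=(p-1)|\nabla u|^{p-2}\nabla u$. This gives equality. In the second case, apply it to $\psi(u/\delta)w$ and use \eqref{cut} and Fatou's Lemma.

$ii)$ Take $\theta\in(0,1)$ with $(p-1)\theta>\beta$, and $\varphi$ as in \eqref{sub}. Testing $-\Delta_pu=g_u$ with $u^{\theta-1}\varphi$, we find
$$\int M_u\nabla u^\theta\cdot\nabla\varphi\ge(p-1)\theta\int g_uu^{\theta-1}\varphi\ge\int Vu^\theta\varphi.$$
Subtracting $\epsilon$ times this from \eqref{sub} gives $\cE_u(\varphi)\le\int V\varphi^2\le\beta\int g_u\varphi^2/u$. By $i)$, $\varphi=0$. Let $\epsilon\to0$.
\end{proof}

The following compactness result is used in all the remaining proofs.

\begin{proposition}\label{P}
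Let $u_n\to u$ and $v_n\to u$ in $\cP$, let $t_n>0$, and put
$$w_n=\frac{u_n-v_n}{t_n},\qquad k_n=\frac{g_{u_n}-g_{v_n}}{t_n}.$$
Suppose that $|w_n|\le Cv_n$ and that $\{k_n\}$ is bounded in $L^\infty_{\loc}(\Omega)$. Then, along a subsequence, $k_n\to k$ weakly$^*$ on compact sets and $w_n\to w\in W_u$ a.e. Moreover:
\begin{itemize}
\item[i)] $M_n^{1/2}\nabla w_n\rightharpoonup M_u^{1/2}\nabla w$ in $L^2_{\loc}(\Omega)$, and both $(w,k)$ and $(-w,-k)$ satisfy \eqref{sub};
\item[ii)] if $w=0$, then $w_n\to0$ uniformly;
\item[iii)] if $p<2$ and $v_n=u$ for all $n$, then $L_uw=k$;
\item[iv)] if $p\ge2$, then $L_uw=k$ and $w_n\to w$ uniformly.
\end{itemize}
\end{proposition}
\begin{proof}
By \eqref{diff}, $M_n\nabla w_n$ is locally bounded for each $n$, and
\begin{equation}\label{eqn}
\int M_n\nabla w_n\cdot\nabla\varphi=\int k_n\varphi\quad\mbox{for all }\varphi\in W^{1,1}(\Omega)\mbox{ with compact support.}
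\end{equation}

$i)$ An ordinary cut-off may have infinite energy when $p<2$, so we use $\eta_n=\psi(v_n/\delta)$. For fixed $\delta$, the function $\rho_n|\nabla\eta_n|^2$ is uniformly bounded, because $\rho_n|\nabla v_n|^2\le(|\nabla u_n|+|\nabla v_n|)^p$. Taking $\varphi=\eta_n^2w_n$, we see that $M_n^{1/2}\nabla w_n$ is bounded in $L^2_{\loc}$.

Next, $\rho_n^{-1}$ is bounded in $L^s_{\loc}$ for some $s>1$. This is clear for $p\le2$, and follows from \eqref{key} with $r>(p-2)/(p-1)$ for $p>2$. Hence $w_n$ is bounded in $W^{1,2s/(s+1)}_{\loc}$, and a subsequence converges weakly there and a.e.\ to some $w$ with $|w|\le Cu$. On compact subsets of $\Omega\setminus Z_u$ we have $M_n\to M_u$ uniformly. Since $|Z_u|=0$, this identifies the weak limit of $M_n^{1/2}\nabla w_n$ and shows that $w\in W_u$.

The functions $\varphi_n=(w_n-\epsilon v_n^\theta)^+$ are supported in a fixed compact set and converge boundedly a.e.\ to $\varphi=(w-\epsilon u^\theta)^+$. On that set $M_n^{1/2}\nabla v_n^\theta\to M_u^{1/2}\nabla u^\theta$ boundedly a.e., and as above $M_n^{1/2}\nabla\varphi_n\rightharpoonup M_u^{1/2}\nabla\varphi$ in $L^2$. By \eqref{eqn},
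$$\int|M_n^{1/2}\nabla\varphi_n|^2+\epsilon\int M_n^{1/2}\nabla v_n^\theta\cdot M_n^{1/2}\nabla\varphi_n=\int k_n\varphi_n,$$
and lower semicontinuity gives \eqref{sub}. The same argument applies to $-w_n$.

$ii)$ Fix $\epsilon>0$. The sets $\{|w_n|\ge\epsilon\}$ lie in a fixed $D\subset\subset\Omega$, and their measure tends to zero. Testing \eqref{eqn} with $(\pm w_n-j)^+$ for $j\ge\epsilon$ and using \eqref{stam}, we get $\limsup\|w_n\|_\infty\le\epsilon$.

$iii)$ Here $\rho_n\le\rho_u$. Thus $M_n^{1/2}\nabla\varphi\to M_u^{1/2}\nabla\varphi$ in $L^2$ for each compactly supported $\varphi\in W_u$, by dominated convergence. By $i)$, we may pass to the limit in \eqref{eqn}.

$iv)$ Now $M_n\to M_u$ locally uniformly in $\Omega$, so \eqref{eqn} passes to the limit for $\varphi\in C_c^\infty(\Omega)$. Let $\varphi\in W_u$ have compact support. By a partition of unity we may assume that its support lies in a small cube on which $\rho_u$ is an $A_2$-weight. The gradients of the mollifications of $\varphi$ are dominated by the maximal function of $\nabla\varphi$, which lies in $L^2(\rho_u)$ by Muckenhoupt's theorem. So they converge in $L^2(\rho_u)$, and $L_uw=k$.

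Let $B_R$ be contained in such a cube. By Lemma \ref{LS}-$i)$ and the Lax--Milgram Theorem, $-\dv(M_n\nabla z)=k_n$ has a solution $z\in H^1_0(B_R,\rho_n)$. By \eqref{stam} with $j_0=0$, we have $|z|\le CR^{N(1-2/q_0)}$. Theorem \ref{TC}, applied to $w_n-z$, gives
$$\osc_{B_{R/4}}w_n\le\vartheta\osc_{B_R}w_n+CR^{N(1-2/q_0)},$$
with $\vartheta<1$ and $C$ independent of $n$ and $R$. So $\{w_n\}$ is locally bounded in a H\"older space. Together with $|w_n|\le Cv_n$, this gives uniform convergence on $\Ob$.
\end{proof}

\noindent\textbf{\textit{Completion of the proof of Theorem \ref{T1}.}}
Let $X=C(\Ob)$ if $p\ge2$, and $X=L^q(\Omega)$ if $p<2$. By $(f_1)$, we have $e^\xi f_t(x,u)\le\beta g_u/u$. So Lemma \ref{LU}-$ii)$ shows that \eqref{lin} has at most one solution $w[\zeta]$ for each $\zeta\in L^\infty(\Omega)$.

\medskip
\noindent\textit{Claim.} Let $\xi_n,\xi_n'\to\xi$ in $C(\Ob)$, with $\xi_n'=\xi$ if $p<2$. Suppose that $\zeta_n=(\xi_n-\xi_n')/t_n\to\zeta$ weakly$^*$ in $L^\infty(\Omega)$. Then $w[\zeta]$ exists and $(T(\xi_n)-T(\xi_n'))/t_n\to w[\zeta]$ in $X$.

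\medskip
Indeed, by \eqref{log}, $u_n=T(\xi_n)$ and $v_n=T(\xi_n')$ converge to $u$ in $\cP$, and $|w_n|\le Cv_n$. Moreover,
\begin{equation}\label{kn}
k_n=\big(e^\xi f_t(x,u)+o(1)\big)w_n+\big(e^\xi f(x,u)+o(1)\big)\zeta_n
\end{equation}
locally uniformly. By Proposition \ref{P}, every subsequence of $\{w_n\}$ has a further subsequence converging in $X$ to a solution of \eqref{lin}. Uniqueness proves the Claim.

Taking $\xi_n=\xi+t_n\zeta$ and $\xi_n'=\xi$, we see that $T'(\xi)\zeta=w[\zeta]$ exists for $\zeta\in C(\Ob)$ and is the directional derivative of $T$. It is linear in $\zeta$, and by \eqref{log}
\begin{equation}\label{bd}
|T'(\xi)\zeta|\le\frac{\|\zeta\|_\infty}{p-1-\beta}\,u.
\end{equation}

Suppose that continuous functions $\zeta_n$ converge weakly$^*$ to $\zeta$. Choose $t_n\le1/n$ so that the difference quotient in the direction $\zeta_n$ is within $1/n$ of $T'(\xi)\zeta_n$. The Claim then gives $T'(\xi)\zeta_n\to w[\zeta]$ in $X$. In particular, $T'(\xi)$ is compact.

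Finally, apply the Claim with $t_n=\|\xi_n-\xi_n'\|_\infty$, along subsequences for which $\zeta_n$ converges weakly$^*$. We obtain
\begin{equation}\label{strict}
\|T(\xi_n)-T(\xi_n')-T'(\xi)(\xi_n-\xi_n')\|_X=o(\|\xi_n-\xi_n'\|_\infty).
\end{equation}
With $\xi_n'=\xi$, this is Fr\'echet differentiability. For $p\ge2$, it says that the Lipschitz constant of $T-T'(\xi)$ on a ball centred at $\xi$ tends to zero with the radius. Hence $T'$ is continuous at $\xi$ in operator norm. \qed

\section{Loss of continuity of the derivative for $p\le3/2$}

In this section we prove Theorem \ref{T2}. Its hypothesis says that
$$\alpha:=\frac{2-p}{p-1}\in[1,N-1).$$
Let $d$ be the integer with $\alpha<d\le\alpha+1$, so that $2\le d\le N-1$. Fix $\kappa>1$ with $\kappa(\alpha-1)<d-1$. For $y=(y_1,y')\in\R\times\R^{d-1}$ and $\epsilon\ge0$, put $s_\epsilon=(|y'|-\epsilon)^+$.

We first build a function whose isolated critical point opens into a flat disc under a small change of the source.

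\begin{lemma}\label{LE}
On a small closed ball $\overline B_R\subset\R^d$ there are functions $U_\epsilon\in C^2$, $\epsilon\geq0$, such that:
\begin{itemize}
\item[i)] $\Delta_pU_\epsilon$ is continuous and $\Delta_pU_\epsilon\ge1/2$;
\item[ii)] $U_\epsilon\to U_0$ in $C^2$ and $\Delta_pU_\epsilon\to\Delta_pU_0$ uniformly, as $\epsilon\to0$;
\item[iii)] $|\nabla U_\epsilon|^{p-1}\approx|y_1|+s_\epsilon^\kappa$ uniformly in $\epsilon$, and $U_0(y)>U_0(0)=0$ for $y\ne0$.
\end{itemize}
\end{lemma}
\begin{proof}
Define $G(t,\tau)$ by $(G^2+\tau^2)^{(p-2)/2}G=t$, and let $P=(G^2+\tau^2)^{1/2}$. The function $G$ is continuous, smooth away from the origin and even in $\tau$. It has the sign of $t$, and $G(c^{p-1}t,c\tau)=cG(t,\tau)$ for $c>0$. Hence
$$P^{p-1}\approx|t|+|\tau|^{p-1},\qquad G_t\approx P^{2-p},\qquad|G_\tau|\le C|\tau|/P,\qquad|G_{\tau\tau}|\le C/P.$$
Since $p<2$, we have $\int_\R dt/P\le C\tau^{p-2}$ for $\tau>0$. So $V(t,\tau)=\int_0^tG(t',\tau)dt'$ satisfies $|V_\tau|\le C\tau^{p-1}$ and $|V_{\tau\tau}|\le C\tau^{p-2}$. With $s=s_\epsilon$ and $\tau(s)=s^{\kappa/(p-1)}$, set
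$$U_\epsilon(y)=V(y_1,\tau(s))+\int_0^s\tau(s')\,ds'.$$

Write $r=|y'|\ge s$ and $\omega=s^{\kappa-1}=\tau^{p-1}/s$, which is small when $R$ is small. Where $s>0$,
\begin{gather*}
\partial_1U_\epsilon=G,\qquad\partial_rU_\epsilon=\tau+V_\tau\tau'=\tau(1+O(\omega)),\qquad\partial_{11}U_\epsilon=G_t,\\
\partial_{1r}U_\epsilon=G_\tau\tau'=O(\tau/s),\qquad
\partial_{rr}U_\epsilon=\tau'+V_{\tau\tau}\tau'^2+V_\tau\tau''=O(\tau/s),\qquad r^{-1}\partial_rU_\epsilon=O(\tau/s).
\end{gather*}
Since $\tau/s\to0$ as $s\to0$, the function $U_\epsilon$ is $C^2$, with derivatives jointly continuous in $(\epsilon,y)$. Item $iii)$ also follows.

Let $z=(G,\tau y'/r)$, so that $|z|=P$. Differentiating the definition of $G$ gives $M_{11}(z)G_t=1$. Also $M(\nabla U_\epsilon)=M(z)+O(\omega P^{p-2})$ and $\tau/s=\omega\tau^{2-p}\le\omega P^{2-p}$. Therefore
$$\Delta_pU_\epsilon=\tr\big(M(\nabla U_\epsilon)D^2U_\epsilon\big)=1+O(s^{\kappa-1})$$
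outside the disc $\{y_1=0,\ s=0\}$. The field $|\nabla U_\epsilon|^{p-2}\nabla U_\epsilon$ is continuous and has bounded derivative outside that disc. So it is Lipschitz, and the formula holds in distributions. Thus $\Delta_pU_\epsilon$, which equals $1$ where $s=0$, is jointly continuous in $(\epsilon,y)$. This proves $i)$ and $ii)$.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem \ref{T2}.}}
Write $x=(x',y')\in\R^{N-d+1}\times\R^{d-1}$ and $y_1=|x'|-1$. The set $\{y=0\}$ is a sphere of dimension $N-d\ge1$. For a function $U$ of $y$, the $p$-Laplacians in $x$ and in $y$ differ by $(N-d)|\nabla U|^{p-2}\partial_1U/(1+y_1)$. So, for small $R$, Lemma \ref{LE} holds in the variable $x$, with $1/4$ in place of $1/2$.

Choose $c_0>0$ with $\{U_0\le2c_0\}\subset B_R$. Take a cut-off $\chi(y)$ supported in $\{U_0<c_0/2\}$ and equal to $1$ near $0$, and a smooth $\widetilde U(y)$ close to $U_0$ in $C^2$. Put
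$$u_\epsilon=c_0-\chi U_\epsilon-(1-\chi)\widetilde U,$$
and let $\Omega$ be the component of $\{u_0>0\}$ containing the sphere. Recall that $\nabla U_0\ne0$ for $y\ne0$. Hence, if $\widetilde U$ is close enough to $U_0$ and $\epsilon$ is small, then $\Omega$ is smooth and $u_\epsilon=S(g_\epsilon)$, where $g_\epsilon\to g_0>0$ in $C(\Ob)$. Moreover,
\begin{equation}\label{wt}
\rho_{u_\epsilon}\approx(|y_1|+s_\epsilon^\kappa)^{-\alpha}\ge c|y|^{-\alpha}\quad\mbox{in }\Omega.
\end{equation}
We also have $\rho_{u_0}\le C|y_1|^{-\theta}|y'|^{-\kappa(\alpha-\theta)}$ for $0<\theta<1$. Taking $\theta$ near $1$, the choice of $\kappa$ gives $\rho_{u_0}\in L^1(\Omega)$.

Let $k\in C(\Ob)$ be odd under $x'\mapsto-x'$. By uniqueness, $w_\epsilon=S'(g_\epsilon)k$ is odd. Testing with $\psi(u_\epsilon/\delta)^2w_\epsilon$ and using \eqref{cut}, we get $\cE_{u_\epsilon}(w_\epsilon)<\infty$. Again by \eqref{cut}, every $\varphi\in W_{u_\epsilon}$ of finite energy lies in $H^1_0(\Omega)$ and is an admissible test function. In particular, $\cE_{u_\epsilon}(w_\epsilon)=\int kw_\epsilon$.

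\medskip
\noindent\textit{Claim.} For $\epsilon>0$, with $C$ independent of $\epsilon$ and $k$,
\begin{equation}\label{hardy}
\int|y|^{-\alpha-2}w_\epsilon^2\le C\,\cE_{u_\epsilon}(w_\epsilon).
\end{equation}

We use Hardy's inequality $\int_0^Lt^{-\nu}z^2\le4(\nu-1)^{-2}\int_0^Lt^{2-\nu}z'^2$, valid if $\nu>1$ and $\liminf_{t\to0}|z(t)|=0$. The last condition holds whenever $\int_0^Lz^2/t<\infty$.

Being odd, $w_\epsilon$ has mean zero on the spheres $\{y=\mathrm{const}\}$. Poincar\'e's inequality on these spheres gives $\int\rho_{u_\epsilon}w_\epsilon^2<\infty$. On $\{|y|<\epsilon\}$ the weight is comparable to $|y_1|^{-\alpha}$, and $\alpha\ge1$. So Hardy's inequality applies on almost every segment in the direction $y_1$, with $t=|y_1|$ and $\nu=\alpha+2$. It shows that the left side of \eqref{hardy} is finite. We may therefore apply it again on almost every ray, with $t=|y|$ and $\nu=\alpha+3-d\ge2$, after extending $w_\epsilon$ by zero. By \eqref{wt}, this proves the Claim.

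\medskip
a) Suppose that $\int l\,S'(g_\epsilon)k\to\int l\,S'(g_0)k$ as $\epsilon\to0$, for all $k,l\in C(\Ob)$. For odd $k$ we then have $w_\epsilon\rightharpoonup w_0$ in $L^2$, by \eqref{bd}. By lower semicontinuity and \eqref{hardy},
\begin{equation}\label{hardy0}
\int|y|^{-\alpha-2}w_0^2\le C\lim_{\epsilon\to0}\int kw_\epsilon=C\,\cE_{u_0}(w_0).
\end{equation}
Let $H\subset H^1_0(\Omega)$ be the completion, in the norm $\cE_{u_0}^{1/2}$, of the odd elements of $W_{u_0}$ with finite energy. The function $w_0$ represents the functional $\varphi\mapsto\int k\varphi$ on $H$. Hence these functions are dense in $H$ as $k$ varies, and \eqref{hardy0} extends to all of $H$.

Now $x_1\chi(y)\in H$, because $\rho_{u_0}\in L^1(\Omega)$. For this function the left side of \eqref{hardy0} is infinite, since $\alpha+2>d$. This contradiction gives $k,l$ and $\epsilon_n\to0$ such that, writing $g_n=g_{\epsilon_n}$,
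$$\int l\,S'(g_n)k\to J\ne J_0:=\int l\,S'(g_0)k.$$

b) Multiplying $l$ by a non-zero constant, we may assume that $1$ lies strictly between $J$ and $J_0$. If $L_{u_0}w=k\int lw$, then $w=(\int lw)S'(g_0)k$, and $J_0\ne1$ forces $w=0$. For $n\ge0$ and small $|t|$, put
$$h_n=g_n-k\int l\,S(g_n),\qquad\Psi_n(t)=t-\int l\,\big(S(g_n+tk)-S(g_n)\big).$$
Each zero $t$ of $\Psi_n$ gives a solution $S(g_n+tk)$ of the equation in b). We have $\Psi_n(0)=0$ and $\Psi_n\to\Psi_0$ pointwise, while $\Psi_n'(0)$ and $\Psi_0'(0)$ have opposite signs for large $n$. So, for each small $\delta>0$ and all large $n$, $\Psi_n$ also vanishes in $(-\delta,0)$ and in $(0,\delta)$. \qed

\section{Proof of Theorems \ref{T3} and \ref{T4}}

Assume $(f_2)$. We first write $(P)$ as a compact perturbation of the identity. Let $\pi$ be smooth, concave and non-decreasing, with $\pi(t)=t$ for $t\le t_0/2$ and $\pi\le t_0$. Since $0\le t\pi'\le\pi$ for $t>0$, the function $\tilde f(x,t)=f(x,\pi(t))$ satisfies $(f_1)$. If $f$ already satisfies $(f_1)$, we take $\tilde f=f$. In this section, $T$ is the operator associated with $\tilde f$.

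The function $\Phi=\log(f/\tilde f)$ vanishes for $t\le t_0/2$, and we extend it by zero to $t\le0$. Put
$$\ell(\xi)=\int T(\xi)^\gamma,\qquad\cK(\xi)=\Phi(\cdot,T(\xi))-\log A(\cdot,\ell(\xi)).$$
By Lemma \ref{LT}, $\cK:C(\Ob)\to C(\Ob)$ is compact, and Lipschitz on bounded sets. The map $(\mu,\xi)\mapsto(e^\mu,T(\xi))$ is a homeomorphism from
$$\mathcal Z_a=\{(\mu,\xi):F(\mu,\xi)=a\},\qquad F(\mu,\xi):=\xi-\mu-\cK(\xi),$$
onto $\cS_a$. Its inverse is given by $\mu=\log\lambda$ and
\begin{equation}\label{inv}
\xi=\xi_a(\lambda,u):=\log\lambda+a+\Phi(\cdot,u)-\log A\Big(\cdot,\int|u|^\gamma\Big).
\end{equation}

\noindent\textbf{\textit{Proof of Theorem \ref{T3}.}}
Let $u=T(\xi)$. By \eqref{log}, the difference quotients of $T^\gamma$ near $\xi$ are bounded by $Cu^\gamma$. So \eqref{bd}, \eqref{strict} and dominated convergence show that $\ell$ satisfies the analogue of \eqref{strict}, with $\ell'(\xi)\zeta=\gamma\int u^{\gamma-1}T'(\xi)\zeta$. Thus $\ell$ and $F$ are of class $C^1$. Since $\cK'(\xi)$ is compact, $F'(\mu,\xi)$ is Fredholm of index one.

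a) Let $(\nu,\zeta)\in\ker F'(\mu,\xi)$ and $w=T'(\xi)\zeta$. Then
$$\zeta=\nu+\Phi_t(x,u)w-\gamma\frac{A_t}{A}\int u^{\gamma-1}w,$$
and \eqref{lin}, written for $\tilde f$, becomes \eqref{LP}. The same formula shows that $(\nu,\zeta)\mapsto(\nu,w)$ is injective. So the kernel has dimension at most one. As the index is one, the dimension is exactly one and $F'(\mu,\xi)$ is onto. By the Implicit Function Theorem, $\mathcal Z_0$ is a $C^1$-arc near $(\mu,\xi)$. Its image in $\cS$ has the non-zero tangent $(\lambda\nu,w)$.

b) Here $\Phi=0$. Let $h(\mu,t)=\ell(\mu-\log A(\cdot,t))$. The solutions of $(P)$ with $\int u^\gamma=t$ correspond to the roots $\mu$ of $h(\mu,t)=t$. The function $T'(\xi)1$ is non-negative, since $T$ preserves order, and is not zero, by \eqref{lin}. So $\partial_\mu h>0$. By Lemma \ref{LT}, $h(\cdot,t)$ maps $\R$ onto $(0,\infty)$. Hence there is exactly one root $\mu(t)$ for each $t>0$, and it is a $C^1$-function of $t$. \qed

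\medskip
For Theorem \ref{T4}, we replace the Implicit Function Theorem by a Lipschitz reduction to finite dimension, valid for all $p$.

\begin{lemma}\label{LR}
Let $1<p<\infty$ and $\xi_0\in C(\Ob)$. There are a closed ball $\mathcal B$ centred at $\xi_0$, a constant $C$, and a bounded projection $\Pi$ onto a finite-dimensional space $Y\subset C(\Ob)$ containing the constants, such that
$$\xi,\xi'\in\mathcal B,\quad\xi-\xi'-\big(\cK(\xi)-\cK(\xi')\big)\in Y\quad\Longrightarrow\quad\|\xi-\xi'\|_\infty\le C\|\Pi(\xi-\xi')\|_\infty.$$
\end{lemma}
\begin{proof}
For each $n$, choose finitely many disjoint compact sets $E_i\subset\Omega$, of positive measure and diameter less than $1/n$, with $|\Omega\setminus\bigcup E_i|<1/n$. Take a continuous partition of unity $\{\eta_i\}$ on $\Ob$ with $\eta_i=1$ on $E_i$, and let
$$\Pi_n\zeta=\sum_i\frac{\eta_i}{|E_i|}\int_{E_i}\zeta.$$
This is a projection of norm one whose range contains the constants. We have $\|\Pi_n\zeta\|_1\le\|\zeta\|_1+\|\zeta\|_\infty/n$, and $\Pi_n\zeta\to\zeta$ in $L^1$ for continuous $\zeta$. Hence $(I-\Pi_n)\chi_n\to0$ in $L^1$ whenever $\{\chi_n\}$ is uniformly bounded and converges a.e.

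Suppose the Lemma is false. Then there are $\xi_n,\xi_n'\to\xi_0$, with $t_n=\|\xi_n-\xi_n'\|_\infty>0$, such that $\zeta_n=(\xi_n-\xi_n')/t_n$ and $\chi_n=(\cK(\xi_n)-\cK(\xi_n'))/t_n$ satisfy
\begin{equation}\label{red}
\zeta_n=\Pi_n\zeta_n+(I-\Pi_n)\chi_n,\qquad\|\Pi_n\zeta_n\|_\infty\le1/n.
\end{equation}
Apply Proposition \ref{P} to $u_n=T(\xi_n)$, $v_n=T(\xi_n')$ and $u=T(\xi_0)$. By \eqref{log},
\begin{equation}\label{chi}
\chi_n=\Phi_t(x,u)w_n-\gamma\frac{A_t}{A}\big(x,\ell(\xi_0)\big)\int u^{\gamma-1}w_n+o(1)\quad\mbox{uniformly}.
\end{equation}
So $\chi_n$ is bounded and converges a.e.\ along a subsequence, and \eqref{red} gives $\zeta_n\to0$ in $L^1$. By \eqref{kn}, $k=e^{\xi_0}\tilde f_t(x,u)w$. Proposition \ref{P}-$i)$ and Lemma \ref{LU}-$ii)$ now give $w=0$. By Proposition \ref{P}-$ii)$ and \eqref{chi}, both $w_n$ and $\chi_n$ tend to zero uniformly. Then \eqref{red} yields $1=\|\zeta_n\|_\infty\le1/n+2\|\chi_n\|_\infty\to0$, a contradiction.
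\end{proof}

In place of Sard's Theorem we use Eilenberg's inequality \cite[2.10.25]{F}, in the following form. If $E$ is a metric space with $\mathcal H^{d+j}(E)<\infty$, then almost every fibre of a Lipschitz map $E\to\R^d$ has finite $\mathcal H^j$-measure.

\medskip
\noindent\textbf{\textit{Proof of Theorem \ref{T4}.}}
a) Let $\mathcal B$, $\Pi$ and $Y$ be as in Lemma \ref{LR}. Let $d=\dim Y$ and $\mathcal Q=[-j,j]\times\mathcal B$. Since $\cK$ is compact, the sets $\mathcal Z_a\cap\mathcal Q$ are compact and depend upper semicontinuously on $a$. Computing $\mathcal H^1$ with open covers, we see that $a\mapsto\mathcal H^1(\mathcal Z_a\cap\mathcal Q)$ is an increasing limit of upper semicontinuous functions. So
$$\mathcal N=\{a:\mathcal H^1(\mathcal Z_a\cap\mathcal Q)=\infty\}$$
is a Borel set.

Fix $a_0$ and let $E=\mathcal Q\cap F^{-1}(a_0+Y)$. By Lemma \ref{LR}, the map $(\mu,\xi)\mapsto(\mu,\Pi\xi)$ is bi-Lipschitz from $E$ onto a bounded subset of $\R\times Y$. Thus $\mathcal H^{d+1}(E)<\infty$. Eilenberg's inequality for $F:E\to a_0+Y$ shows that $\mathcal N\cap(a_0+Y)$ has $d$-dimensional measure zero. As $a_0$ is arbitrary, $\mathcal N$ is shy.

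Countably many of the balls $\mathcal B$ have interiors covering $C(\Ob)$. Let $a$ lie outside all the corresponding sets $\mathcal N$, for all $j\in\mathbb N$. Then every compact subset of $\mathcal Z_a$ has finite $\mathcal H^1$-measure. By \eqref{inv}, the set in a) corresponds to a closed and bounded, hence compact, subset of $\mathcal Z_a$, of which it is a Lipschitz image. This proves the first assertion. The second follows from Eilenberg's inequality for the function $\lambda$.

b) By Lemma \ref{LT}, the operator $(\lambda,u)\mapsto T(\xi_a(\lambda,u))$, extended by $0$ at $\lambda=0$, is continuous and compact on $[0,\infty)\times C(\Ob)$. Its set of fixed points is $\cS_a\cup\{(0,0)\}$. So closed bounded subsets of this set are compact, and the component of $(0,0)$ is unbounded by \cite[Theorem 3.2]{R}.

A sphere in $\R\times C(\Ob)$ that avoids $(0,0)$ meets $\cS_a$ in a compact set, on which $\lambda$ is bounded away from zero. By a) and Eilenberg's inequality for the distance function, almost every sphere with a given centre therefore meets $\cS_a$ in a finite set.

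Let $\mathcal C$ be a component, and let $\widehat{\mathcal C}$ be $\mathcal C$ with the point $\infty$ added if $\mathcal C$ is unbounded. Then $\widehat{\mathcal C}$ is a compact connected metrizable space, in which every point has arbitrarily small neighbourhoods with finite boundary. Such a space is locally connected, and its connected open subsets are arcwise connected \cite[Chapters VIII and X]{N}. This applies to $\mathcal C$ and to $\widehat{\mathcal C}$. For the component of $(0,0)$ we obtain an arc from $(0,0)$ to $\infty$. Its compact sub-arcs that avoid the end points have finite length, by a). \qed

\section{A non-local bifurcation problem at the first eigenvalue}

In this section we prove Theorem \ref{T5}. We recall that $\lambda_1(m)$ is simple, and is the only eigenvalue with a positive eigenfunction \cite{AH}. Together with the global estimates of \cite{Li}, this shows that $m\mapsto\phi_m$ is continuous into $C^{1,\alpha}(\Ob)$, for some $\alpha>0$. By Hopf's Lemma \cite{V}, $\nabla\phi_m\ne0$ on $\partial\Omega$. The main step is to improve continuity to a Lipschitz estimate.

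\begin{lemma}\label{LL}
Let $1<p<\infty$. There are a closed ball $\mathcal B\subset C(\Ob)$ centred at $m_0$ and a constant $C$ such that
$$\|\log\phi_m-\log\phi_{m'}\|_\infty\le C\|m-m'\|_\infty\quad\mbox{for all }m,m'\in\mathcal B.$$
\end{lemma}
\begin{proof}
Otherwise there are $m_n,m_n'\to m_0$ such that $u_n=\phi_{m_n}$, $v_n=\phi_{m_n'}$ and $t_n=\|\log(u_n/v_n)\|_\infty>0$ satisfy $\|m_n-m_n'\|_\infty=o(t_n)$. Let $u=\phi_{m_0}$. By the facts just recalled, $u_n/u\to1$ and $v_n/u\to1$ uniformly. Hence $t_n\to0$ and, in the notation of Proposition \ref{P},
\begin{equation}\label{one}
\|w_n/u\|_\infty\to1.
\end{equation}
The Rayleigh quotient gives $\lambda_1(m_n)-\lambda_1(m_n')=o(t_n)$. So, uniformly in $\Omega$,
\begin{equation}\label{ke}
k_n=g_u\big((p-1)w_n/u+o(1)\big).
\end{equation}

Since $w_n\in C^1(\Ob)$ vanishes on $\partial\Omega$, we have $\int M_n\nabla w_n\cdot\nabla w_n=\int k_nw_n$. By Proposition \ref{P}-$i)$ and lower semicontinuity, $\cE_u(w)\le(p-1)\int g_uw^2/u<\infty$. Lemma \ref{LU}-$i)$ shows that $w/u$ is constant. As $\int w_n=0$, we get $w=0$, and so $w_n\to0$ uniformly by Proposition \ref{P}-$ii)$.

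Since $g_u$ vanishes on $\partial\Omega$, \eqref{ke} now gives $k_n\to0$ uniformly. In a fixed strip along $\partial\Omega$, the matrices $M_n$ are uniformly elliptic and bounded in $C^{0,\alpha}$. The boundary Schauder estimate \cite[Corollary 8.36]{GT} yields $w_n\to0$ in $C^1$ in a narrower strip. Therefore $w_n/u\to0$ uniformly in $\Omega$, contradicting \eqref{one}.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem \ref{T5}.}}
For $s\ge0$ and $m\in\mathcal B$, define
$$\Gamma_s(m)=\frac{b(\cdot,s\phi_m)}{A\big(\cdot,s^\gamma\int\phi_m^\gamma\big)}.$$
As $s\to0$, $\Gamma_s(m)\to m_0$ uniformly for $m\in\mathcal B$. By Lemma \ref{LL}, for $s\le1$,
$$\|\Gamma_s(m)-\Gamma_s(m')\|_\infty\le C\Big(s^\gamma+\sup_{x\in\Ob,\ 0<t\le Cs}|tb_t(x,t)|\Big)\|m-m'\|_\infty.$$
So, for some $s_0>0$, the maps $\Gamma_s$ with $0\le s\le s_0$ are uniform contractions of $\mathcal B$. The unique fixed point $m(s)$ is continuous in $s$, and $m(0)=m_0$. Put $\lambda(s)=\lambda_1(m(s))$ and $v(s)=\phi_{m(s)}$. Then $(\lambda(s),sv(s))\in\cS$ for $s>0$.

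Conversely, let $(\lambda,u)\in\cS$ with $\|u\|_\infty$ small. Then $m=b(\cdot,u)/A(\cdot,\int u^\gamma)\in\mathcal B$ and $s=\int u\le s_0$. Since $g_u$ is bounded, testing with $(u-\epsilon)^+$ shows that $u\in W^{1,p}_0(\Omega)$. Thus $u$ is a positive eigenfunction for the weight $m$, so $\lambda=\lambda_1(m)$ and $u=s\phi_m$. This means that $m=\Gamma_s(m)$, and hence $m=m(s)$. \qed

\end{document}
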